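\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}

\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakb}{{\mathfrak b}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakM}{{\mathfrak M}}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfx}{\mathbf x}
\newcommand{\Rees}{\mathscr R}
\newcommand{\Cech}{\check{\mathrm C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\homology}{H}

\begin{document}
\title[$F$-rationality of blow-up rings]{A short proof of a criterion for the
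$F$-rationality of blow-up rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A35; 13A30}
\keywords{$F$-rationality, test ideals, Rees algebras, local cohomology}

\begin{abstract}
We give a short proof of a theorem of Kotal and Kummini. It concerns an ideal
$I$ generated by a system of parameters in an excellent Gorenstein normal local
domain $R$ of prime characteristic and dimension $d\geq 2$. The theorem says
that the normalization of $R[It]$ is $F$-rational, provided that it is
Cohen-Macaulay and that $\tau(I^n)=I^n:\overline{I^{d-1}}$ for
$1\leq n\leq d-1$. We deduce this from the local cohomology sequence of the
inclusion of the normalization in $R[t]$. Neither the associated graded ring
nor the canonical module of the Rees algebra is needed.
\end{abstract}

\maketitle

\section{Introduction}
\numberwithin{equation}{section}

Let $(R,\frakm)$ be an excellent normal local domain of characteristic $p>0$,
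and suppose that $d:=\dim R$ is at least two. For an $\frakm$-primary ideal
$I$, the Rees algebra $R[It]$ has normalization
$\overline{\Rees(I)}=\bigoplus_{n\geq 0}\overline{I^n}t^n$. When $R$ is
Gorenstein, N.~Hara and K.-i.~Yoshida~\cite[Theorem~5.1]{HY03} showed that the
canonical module of an $F$-rational Rees algebra has the test ideals
$\tau(I^n)$ as its graded components. The purpose of this paper is to give a
short proof of the following converse, due to N.~Kotal and M.~Kummini.

\begin{theorem}[{\cite[Theorem~1.1]{KK24}}]
\label{theorem:main}
Let $R$ be as above and Gorenstein, and let $I$ be generated by a system of
parameters. Suppose that $\overline{\Rees(I)}$ is Cohen-Macaulay and that
\[
\tau(I^n)=I^n:\overline{I^{d-1}}\qquad\text{for } 1\leq n\leq d-1.
\]
Then $\overline{\Rees(I)}$ is $F$-rational.
\end{theorem}

The component of degree $-n$ of the top local cohomology module of
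$\overline{\Rees(I)}$ is a quotient $\homology^d_\frakm(R)/K_n$. The proof
in~\cite{KK24} has three stages. First, $K_n$ is computed explicitly, using the
Cohen-Macaulay property of the associated graded ring and an intersection
formula of Valabrega--Valla type. Next, the answer is compared with
$\tau(I^n)$, using parameter test elements, colon formulas for parameter ideals
and a bound on the reduction number. Finally, the hypothesis is extended from
$n\leq d-1$ to all $n$. This last stage uses a description of the canonical
module derived from work of W.~Heinzer, M.-K.~Kim and B.~Ulrich~\cite{HKU11},
the Brian\c con--Skoda theorem of~\cite{HY03}, and a result of
E.~Hyry~\cite[Proposition~3.2]{Hyr01}.

A later approach is through the decomposition of the parameter test submodule
of the Rees algebra as $\bigoplus_{n\geq 1}\tau(\omega_R,I^n)$. Kotal and
Kummini~\cite[Theorem~1.1]{KK23} derived it for complete $R$ from the
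computations just described. R.~Ajit and H.~Simper~\cite[Theorem~A]{AS25}
proved it for $F$-finite $R$, and for much more general ideals, from a formula
of K.~Schwede and K.~Tucker. To obtain Theorem~\ref{theorem:main} in this way,
one still has to relate the canonical module to the colon ideals and to bound
the degrees of its generators.

Our proof uses none of these results, and it does not compute $K_n$. With
$K_0=0$, it needs only the two inclusions
\begin{equation}
\label{equation:two}
\overline{I^j}K_{n+j}\subseteq K_n\quad(n,j\geq 0)
\qquad\text{and}\qquad
K_{n-1}:I\subseteq K_n\quad(n\geq d).
\end{equation}
Both come from the local cohomology of $R[t]/\overline{\Rees(I)}$. The first
says that a certain map is linear. The second holds because
$R[t]/\overline{\Rees(I)}$ lives in positive degrees. The second inclusion is
then used twice: it confines the problem to $n\leq d-1$, and it takes the place
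of the colon formulas.

Several of the ideas have earlier sources. The quotient of $R[t]$ by a Rees
algebra and its local cohomology sequence were used by
T.~J.~Puthenpurakal~\cite{Put07} to study depths of associated graded modules.
The presentation of the top local cohomology by copies of
$\homology^d_\frakm(R)$ is taken from Hara, K.-i.~Watanabe and
Yoshida~\cite[Lemma~2.7]{HWY02}. Its link with $I^n$-tight closure goes back
to~\cite[Section~2]{HY03}, and the implication proved in Step~2 below is known
from~\cite[Section~3]{KK23}. The second inclusion in~\eqref{equation:two} is a
dual form of Hyry's result, and using a Koszul complex for such a statement is
in the spirit of J.~Lipman~\cite{Lip94}. Our contribution is the direct
derivation of~\eqref{equation:two} from one exact sequence, and the observation
that~\eqref{equation:two} suffices.

Section~\ref{section:prelims} recalls the standard facts that we need.
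Section~\ref{section:proof} contains the proof of Theorem~\ref{theorem:main},
and Section~\ref{section:cor} records two by-products of the argument.

\section{Preliminaries}
\label{section:prelims}
\numberwithin{equation}{subsection}

Throughout, $q$ stands for a power of $p$. The ring $R$ is as in the first
sentence of the introduction and is Cohen-Macaulay. We fix a system of
parameters $\bff=f_1,\ldots,f_d$ and put $I=(\bff)$ and
$E=\homology^d_\frakm(R)$.

\subsection{Local cohomology}
We compute local cohomology with the extended \v Cech complex $\Cech^\bullet$.
Every element of $E$ is a class $[z/(f_1\cdots f_d)^l]$ with $z\in R$ and
$l\geq 1$. Since $\bff$ is a regular sequence, this class vanishes exactly when
$z\in(f_1^l,\ldots,f_d^l)$.

If $R$ is Gorenstein, then for all $R$-ideals $\fraka$ and
$\frakb=(b_1,\ldots,b_s)$,
\begin{equation}
\label{equation:duality}
0:_E(\fraka:\frakb)=\frakb\,(0:_E\fraka).
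\end{equation}
To see this, apply the exact functor $\Hom_R(-,E)$ to the injection
$R/(\fraka:\frakb)\to(R/\fraka)^s$ given by the $b_i$.

\begin{lemma}
\label{lemma:koszul}
Let $\bfx=x_1,\ldots,x_d$ be elements of degree one in a noetherian graded
ring. Let $N$ be a graded module, not necessarily finitely generated, with
$\homology^i_\bfx(N)=0$ for $i<d$. Then
$0:_{\homology^d_\bfx(N)}\bfx\simeq(N/\bfx N)(d)$.
\end{lemma}

\begin{proof}
The sequence
$0\to N\to\Cech^1(\bfx;N)\to\cdots\to\Cech^d(\bfx;N)\to\homology^d_\bfx(N)\to0$
is exact. For $i\geq1$, the module $\Cech^i(\bfx;N)$ is a direct sum of modules
on which some $x_j$ acts bijectively, so its Koszul cohomology with respect to
$\bfx$ vanishes. Dimension shifting now identifies the $0$th Koszul cohomology
of $\homology^d_\bfx(N)$ with the $d$th Koszul cohomology of $N$. These are the
two modules in the statement.
\end{proof}

\subsection{Rees algebras}
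We abbreviate $\overline{\Rees(I)}$ to $S$. Since $R$ is excellent, $S$ is a
finite $R[It]$-module, and hence an excellent domain. Its unique maximal
homogeneous ideal $\frakM=\frakm\oplus S_+$ has height $d+1$ and is the radical
of $(I,It)S$. We put $H=\homology^{d+1}_\frakM(S)$.

\subsection{Prime characteristic notions}
Let $\fraka$ and $J$ be $R$-ideals. Following~\cite[1.1 and 1.9]{HY03}, we let
$J^{*\fraka}$ be the ideal of those $z\in R$ for which some non-zero $c\in R$
satisfies $c\fraka^qz^q\subseteq J^{[q]}$ for all $q\gg1$, and we put
$\tau(\fraka)=\bigcap_J(J:J^{*\fraka})$. Taking $\fraka=R$ gives the tight
closure $J^*$. A ring is \emph{$F$-rational} if, in each of its localizations
at maximal ideals, the ideals generated by systems of parameters are tightly
closed. The Frobenius action on local cohomology is written
$\eta\mapsto\eta^q$.

\begin{lemma}
\label{lemma:tau}
Let $\eta\in E$ and $0\neq c\in R$. If $c\fraka^q\eta^q=0$ for all $q\gg1$,
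then $\tau(\fraka)\eta=0$.
\end{lemma}

\begin{proof}
Write $\eta=[z/(f_1\cdots f_d)^l]$ and $J=(f_1^l,\ldots,f_d^l)$. The hypothesis
gives $z\in J^{*\fraka}$, so $\tau(\fraka)z\subseteq J$.
\end{proof}

Let $0^*_H$ be the $S$-submodule of those $\xi\in H$ for which some non-zero
$s\in S$ satisfies $s\xi^q=0$ for all $q\gg1$. As in~\cite{KK24}, we check
$F$-rationality with the graded form of K.~E.~Smith's
criterion~\cite[Theorem~2.6]{Smi97}.

\begin{lemma}
\label{lemma:criterion}
If $S$ is Cohen-Macaulay and $0^*_H=0$, then $S$ is $F$-rational.
\end{lemma}

\begin{proof}
Let $y_0,\ldots,y_d$ be a system of parameters of $S_\frakM$. If
$z\in(y_0,\ldots,y_d)^*$, then $[z/(y_0\cdots y_d)]\in0^*_H=0$, so
$z\in(y_0,\ldots,y_d)$. Thus $S_\frakM$ is $F$-rational. An excellent
$\mathbb Z$-graded ring is $F$-rational as soon as its localizations at its
maximal homogeneous ideals are~\cite[Section~7]{HM13}.
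\end{proof}

\section{Proof of Theorem~\protect{\ref{theorem:main}}}
\label{section:proof}
\numberwithin{equation}{section}

\begin{setup}
\label{setup:main}
Keep the notation of Section~\ref{section:prelims}, and assume that $S$ is
Cohen-Macaulay. Put $x_i=f_it$ and $\bfx=x_1,\ldots,x_d$. We regard
$E[t,t^{-1}]=E\otimes_RR[t,t^{-1}]$ as a graded $S$-module, with Frobenius
action $(\eta t^n)^q=\eta^qt^{nq}$.
\end{setup}

\begin{proposition}
\label{proposition:key}
There is a degree-preserving surjection of $S$-modules
$\psi\colon E[t,t^{-1}]\to H$ that commutes with Frobenius and vanishes on
$E[t]$, such that the $R$-modules
\[
K_0:=0,\qquad K_n:=\{\eta\in E\mid\psi(\eta t^{-n})=0\}\quad(n\geq1)
\]
have the following properties.
\begin{enumerate}
\item
\label{key:mult}
$\overline{I^j}K_{n+j}\subseteq K_n$ for all $n,j\geq0$. In particular,
$I^jK_j=0$.
\item
\label{key:colon}
$K_{n-1}:_EI\subseteq K_n$ for all $n\geq d$.
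\end{enumerate}
\end{proposition}

\begin{proof}
Consider the exact sequence of graded $S$-modules
\[
0\longrightarrow S\longrightarrow R[t]\longrightarrow L\longrightarrow0,
\qquad\text{where}\quad
L=\bigoplus_{n\geq1}\bigl(R/\overline{I^n}\bigr)t^n.
\]
Since $L_{f_i}=0$ for all $i$, the \v Cech complexes of $L$ on $\bff,\bfx$ and
on $\bfx$ coincide, so $\homology^i_\frakM(L)=\homology^i_\bfx(L)$. Since
$\frakM R[t]=\frakm R[t]$, we have
$\homology^i_\frakM(R[t])=\homology^i_\frakm(R)[t]$. As $R$ and $S$ are
Cohen-Macaulay, the long exact sequence of $\homology^\bullet_\frakM$ gives
$\homology^i_\bfx(L)=0$ for $i<d$, together with an exact sequence
\begin{equation}
\label{equation:ses}
0\longrightarrow E[t]\stackrel{\alpha}{\longrightarrow}\homology^d_\bfx(L)
\stackrel{\delta}{\longrightarrow}H\longrightarrow0.
\end{equation}

By the naturality of $\homology^d_\frakM\to\homology^d_\bfx$, the map $\alpha$
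factors as
\[
E[t]=\homology^d_\frakM(R[t])\stackrel{\iota}{\longrightarrow}
\homology^d_\bfx(R[t])\stackrel{\pi}{\longrightarrow}\homology^d_\bfx(L).
\]
Here $\pi$ is surjective, because $\homology^d_\bfx$ is right exact. The
$R[t]$-linear map $\iota$ becomes an isomorphism when $t$ is inverted, because
$\frakM$ and $\bfx$ then generate ideals with the same radical. Moreover, $t$
already acts bijectively on the target of $\iota$: it does so on
$\Cech^i(\bfx;R[t])$ for every $i\geq1$, and $d\geq2$. Hence we may identify
$\iota$ with the inclusion $E[t]\subseteq E[t,t^{-1}]$.

Put $\psi=\delta\pi$. This map is surjective and vanishes on $E[t]$. The
Frobenius map of $R[t]$ preserves $S$, so it acts compatibly on the \v Cech
complexes of $S$, $R[t]$ and $L$. Therefore $\iota$, $\pi$, $\delta$ and $\psi$
commute with Frobenius.

By~\eqref{equation:ses}, $\delta$ is injective in negative degrees and $\pi$ is
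injective in degree zero. Consequently
\[
K_n=\{\eta\in E\mid\pi(\eta t^{-n})=0\}\qquad\text{for every } n\geq0.
\]
Now~\eqref{key:mult} holds because $\pi$ is $S$-linear. For~\eqref{key:colon},
let $n\geq d$ and suppose that $I\eta\subseteq K_{n-1}$. Then
$\pi(\eta t^{-n})$ has degree $-n$ and is killed by $\bfx$. By
Lemma~\ref{lemma:koszul}, it corresponds to an element of $[L/\bfx L]_{d-n}$.
This component is zero, since $L$ lives in positive degrees. Hence
$\eta\in K_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\protect{\ref{theorem:main}}]
By Lemma~\ref{lemma:criterion}, it is enough to show that $0^*_H=0$. Suppose
otherwise.

\smallskip
\emph{Step 1: $0^*_H$ has a non-zero homogeneous element of degree $-n$, where
$1\leq n\leq d-1$.}
A relation $s\xi^q=0$ remains true when $s$ and $\xi$ are replaced by their
non-zero components of lowest degree. So $0^*_H$ contains non-zero homogeneous
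elements, and for each of them $s$ can be taken homogeneous. By
Proposition~\ref{proposition:key}, $H$ lives in negative degrees. Choose a
non-zero homogeneous $\xi\in0^*_H$ of the largest possible degree $-n$, and
write
\[
\xi=\psi(\eta t^{-n}),\qquad \eta\in E,\quad \eta\notin K_n.
\]
By maximality, $\psi(f_i\eta t^{1-n})=x_i\xi=0$ for all $i$. If $n\geq d$, then
$n-1\geq 1$, so this says that $I\eta\subseteq K_{n-1}$, contrary to
Proposition~\ref{proposition:key}\eqref{key:colon}. Hence $n\leq d-1$.

\smallskip
\emph{Step 2: $\tau(I^n)\eta=0$.}
Choose a non-zero $ct^j\in S$, with $c\in R$, such that $ct^j\xi^q=0$ for all
$q\gg1$. Then $\psi(c\eta^qt^{j-nq})=0$, that is, $c\eta^q\in K_{nq-j}$, for
all $q\gg1$. By Proposition~\ref{proposition:key}\eqref{key:mult},
\[
cI^{nq}\eta^q\subseteq I^{nq-j}K_{nq-j}=0\qquad\text{for all } q\gg1.
\]
Now apply Lemma~\ref{lemma:tau}.

\smallskip
\emph{Step 3: $\eta\in K_n$.}
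Applying Proposition~\ref{proposition:key}\eqref{key:colon} $n$ times gives
$0:_EI^n\subseteq K_{d-1}:_EI^n\subseteq K_{n+d-1}$. Since $1\leq n\leq d-1$,
we have $\tau(I^n)=I^n:\overline{I^{d-1}}$ by hypothesis. Therefore Step~2,
\eqref{equation:duality} and Proposition~\ref{proposition:key}\eqref{key:mult}
yield
\[
\eta\in0:_E\bigl(I^n:\overline{I^{d-1}}\bigr)
=\overline{I^{d-1}}\,(0:_EI^n)
\subseteq\overline{I^{d-1}}K_{n+d-1}\subseteq K_n.
\]
This contradicts the choice of $\eta$.
\end{proof}

\section{Corollaries}
\label{section:cor}

The Gorenstein hypothesis entered only in Step~3. Thus~\cite[Corollary~1.2]{KK24}
holds for Cohen-Macaulay $R$ as well.

\begin{corollary}
In Setup~\ref{setup:main}, suppose that $0^*_H\cap H_{-n}=0$ for
$1\leq n\leq d-1$. Then $S$ is $F$-rational.
\end{corollary}

\begin{proof}
Combine Step~1 with Lemma~\ref{lemma:criterion}.
\end{proof}

Step~3 used only the inclusion $I^n:\overline{I^{d-1}}\subseteq\tau(I^n)$. This
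gives the extension of Theorem~\ref{theorem:main} noted at the end
of~\cite[Section~3]{KK24}.

\begin{corollary}
In Setup~\ref{setup:main}, let $R$ be Gorenstein and let $\fraka$ be an ideal
having $I$ as a reduction. If
$\fraka^n:\overline{\fraka^{d-1}}\subseteq\tau(\fraka^n)$ for
$1\leq n\leq d-1$, then $\overline{\Rees(\fraka)}=S$ is $F$-rational.
\end{corollary}

\begin{proof}
A non-zero ideal has the same test ideal as each of its
reductions~\cite[Proposition~1.11(2)]{HY03}. Hence, for $1\leq n\leq d-1$,
\[
I^n:\overline{I^{d-1}}\subseteq\fraka^n:\overline{\fraka^{d-1}}
\subseteq\tau(\fraka^n)=\tau(I^n),
\]
and the proof of Theorem~\ref{theorem:main} applies.
\end{proof}

\begin{thebibliography}{HWY02}

\bibitem[AS25]{AS25}
R.~Ajit and H.~Simper.
\newblock Test modules of extended {R}ees algebras.
\newblock arXiv:2509.01693, 2025.

\bibitem[HKU11]{HKU11}
W.~Heinzer, M.-K. Kim, and B.~Ulrich.
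\newblock The {C}ohen-{M}acaulay and {G}orenstein properties of rings
associated to filtrations.
\newblock {\em Comm. Algebra}, 39(10):3547--3580, 2011.

\bibitem[HM13]{HM13}
M.~Hashimoto and M.~Miyazaki.
\newblock {$G$}-prime and {$G$}-primary {$G$}-ideals on {$G$}-schemes.
\newblock {\em Comm. Algebra}, 41(6):2254--2296, 2013.
\newblock arXiv:0906.1441.

\bibitem[HWY02]{HWY02}
N.~Hara, K.-i. Watanabe, and K.-i. Yoshida.
\newblock F-rationality of {R}ees algebras.
\newblock {\em J. Algebra}, 247(1):153--190, 2002.

\bibitem[HY03]{HY03}
N.~Hara and K.-i. Yoshida.
\newblock A generalization of tight closure and multiplier ideals.
\newblock {\em Trans. Amer. Math. Soc.}, 355(8):3143--3174, 2003.

\bibitem[Hyr01]{Hyr01}
E.~Hyry.
\newblock Coefficient ideals and the {C}ohen-{M}acaulay property of {R}ees
algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 129(5):1299--1308, 2001.

\bibitem[KK23]{KK23}
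N.~Kotal and M.~Kummini.
\newblock The non-{$F$}-rational locus of {R}ees algebras.
\newblock arXiv:2311.07074, 2023.

\bibitem[KK24]{KK24}
N.~Kotal and M.~Kummini.
\newblock Blow-up rings and {$F$}-rationality.
\newblock {\em J. Commut. Algebra}, 16(4):439--457, 2024.

\bibitem[Lip94]{Lip94}
J.~Lipman.
\newblock Adjoints of ideals in regular local rings.
\newblock {\em Math. Res. Lett.}, 1(6):739--755, 1994.

\bibitem[Put07]{Put07}
T.~J. Puthenpurakal.
\newblock Ratliff-{R}ush filtration, regularity and depth of higher associated
graded modules: {P}art~{I}.
\newblock {\em J. Pure Appl. Algebra}, 208(1):159--176, 2007.
\newblock arXiv:math/0411324.

\bibitem[Smi97]{Smi97}
K.~E. Smith.
\newblock {$F$}-rational rings have rational singularities.
\newblock {\em Amer. J. Math.}, 119(1):159--180, 1997.

\end{thebibliography}
\end{document}
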